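\documentclass{amsart}

\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[The frequency of $a$-points of the zeta function]{The frequency of $a$-points of the Riemann zeta function is nowhere analytic in the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohr and Jessen proved that the solutions of $\zeta(s)=a\neq0$ with $\mre s>\sigma>1/2$ have an asymptotic frequency. We determine the regularity of this frequency as a function of $\sigma$ on $(1/2,1)$. For every $a\neq0$ it is quasi-analytic and nowhere real analytic, and we find the exact growth rate of its derivatives. The same holds for the zeros of the Davenport--Heilbronn function and of certain Hurwitz and Epstein zeta functions. By contrast, the corresponding frequency for $\log\zeta$ is real analytic.
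\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a Dirichlet series that extends analytically to $\mre s>1/2$, apart from a possible pole at $s=1$. Write $N_f(\sigma,T)$ for the number of its zeros with $\mre s>\sigma$ and $0<\mim s<T$, and set
\[\mathscr{D}_f(\sigma)=\lim_{T\to\infty}\frac{N_f(\sigma,T)}{T}.\]
Bohr and Jessen \cite{BJ} proved that this limit exists for $f=\zeta-a$ with $a\neq0$, and that it is strictly decreasing on $(1/2,1)$. Borchsenius and Jessen \cite{BoJ} expressed it through the Jessen function of $f$ and showed that it is continuously differentiable. A rate of convergence was obtained by Lamzouri, Lester, and Radziwi\l\l\ \cite{LLR}.

These works leave open how regular $\mathscr{D}_f$ is, and in particular whether it is real analytic on $(1/2,1)$. We have not seen the question formally posed, but there is a good reason to expect analyticity. In this range, Jessen and Wintner \cite{JW} showed that the values of $\log\zeta(\sigma+it)$ are distributed with a real analytic density. The expectation turns out to be wrong at every point and for every $a\neq0$.

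For a smooth function $S$ on $[\alpha,\beta]$, we define
\[\Lambda(S;\alpha,\beta)=\limsup_{k\to\infty}\frac{1}{\log k}\bigg(\max_{\alpha\leq\sigma\leq\beta}\frac{|S^{(k)}(\sigma)|}{k!}\bigg)^{1/k}.\]
This quantity vanishes if $S$ is real analytic on $[\alpha,\beta]$.

\begin{theorem}\label{thm:zeta}
Let $f=\zeta-a$, where $a\neq0$. Then $\mathscr{D}_f$ is infinitely differentiable on $(1/2,1)$ and
\begin{equation}\label{eq:main}
\Lambda(\mathscr{D}_f;\alpha,\beta)=\frac{2}{\pi(1-\beta)}
\end{equation}
whenever $1/2<\alpha<\beta<1$.
\end{theorem}

\begin{corollary}\label{cor:qa}
Let $f=\zeta-a$, where $a\neq0$. On each compact subinterval of $(1/2,1)$, the function $\mathscr{D}_f$ belongs to the quasi-analytic Denjoy class defined by $|S^{(k)}|\leq(Ck\log k)^k$ for $k\geq2$. It is real analytic at no point of $(1/2,1)$, and its Taylor series has radius of convergence zero at a residual set of points.
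\end{corollary}

The proof also applies to some standard examples of zeta functions with zeros off the critical line. Let $g$ be one of the two functions
\[g(w)=\log\frac{1}{1-w}\qquad\text{and}\qquad g(w)=\log\frac{1+w}{1-w}.\]
We call $f=L_1-aL_2$ \emph{admissible} if $a\neq0$, if $L_1$ and $L_2$ are finite (possibly empty) products of Dirichlet $L$-functions, and if
\begin{equation}\label{eq:ratio}
\frac{L_1(s)}{L_2(s)}=\exp\bigg(\sum_p m_p\,g(\epsilon_pp^{-s})\bigg)
\end{equation}
for $\mre s>1$. Here $|\epsilon_p|=1$, the number $m_p\geq0$ depends only on the class of the prime $p$ modulo some $q$, and $m_p\neq0$ for infinitely many $p$.

\begin{theorem}\label{thm:general}
If $f$ is admissible, then $\mathscr{D}_f$ exists on $(1/2,1)$, and the conclusions of Theorem~\ref{thm:zeta} and Corollary~\ref{cor:qa} hold.
\end{theorem}

A comparison of Euler factors shows that the following functions are admissible, up to a factor without zeros.
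\begin{itemize}
\item $L(s,\psi)-a$, for every Dirichlet character $\psi$ and every $a\neq0$.
\item The Davenport--Heilbronn function, which is a combination of $L(s,\psi)$ and $L(s,\overline{\psi})$ for a character $\psi$ of order four modulo $5$.
\item The Hurwitz zeta functions $\zeta(s,j/q)$ with $q=3,4,6$ and $0<j<q$ coprime to $q$.
\item The Epstein zeta function $\zeta(s)L(s,\psi_{-20})+L(s,\psi_{-4})L(s,\psi_5)$ of the form $x^2+5y^2$, where $\psi_d$ denotes the Kronecker symbol.
\end{itemize}
The existence of the frequency for Epstein zeta functions is due to Lee \cite{Lee}. We do not treat combinations of three or more Euler products.

The $a$-points of $\zeta$ are the points where $\log\zeta$ takes one of the values $\log a+2\pi ij$. Here $\log\zeta$ is defined, as usual, in the half-plane $\mre s>1/2$ with horizontal cuts to the left of the pole and of any zeros. The next result shows that analyticity is lost only when all integers $j$ are counted together.

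\begin{theorem}\label{thm:log}
Fix a complex number $z$. The frequency of the solutions of $\log\zeta(s)=z$ with $\sigma_1<\mre s<\sigma_2$ is a real analytic function of $(\sigma_1,\sigma_2)$ for $1/2<\sigma_1<\sigma_2<1$.
\end{theorem}

A similar contrast occurs on a single vertical line. Arias de Reyna, Brent, and van de Lune \cite{ABL} studied the density $d(\sigma)$ of the set of $t$ with $|\arg\zeta(\sigma+it)|>\pi/2$, and the density $d_-(\sigma)$ of the set of $t$ with $\mre\zeta(\sigma+it)<0$.

\begin{theorem}\label{thm:sign}
On $(1/2,1)$, the function $d$ is real analytic. The function $d_-$ is infinitely differentiable and satisfies \eqref{eq:main} in place of $\mathscr{D}_f$, so it is nowhere real analytic.
\end{theorem}

To prove these results, we expand the Jessen function in a Fourier series with respect to $\arg a$ and continue the coefficients to complex values of $\sigma$. The $n$th coefficient is very small on the real line, but it becomes very large at distance about $\pi\sigma(1-\sigma)/(2\log n)$ from it. If the sum of the series were too regular, then its $n$th remainder divided by the $n$th coefficient would have to jump across this curve. Cauchy's theorem rules out such a jump. The main work is to show that the coefficient has no zeros near the curve.

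The continuation of the relevant characteristic function to complex values of all its variables was studied by Ihara \cite{Ihara}. The asymptotic estimates in Section~\ref{sec:char} are complex counterparts of estimates for large moments of random Euler products, as in Lamzouri \cite{Lamzouri}.

\subsection*{Organization}
There are five more sections. Section~\ref{sec:jessen} recalls the facts we need about the Jessen function and derives its Fourier expansion. The characteristic function is estimated in Section~\ref{sec:char} and the Fourier coefficients in Section~\ref{sec:coeff}. In Section~\ref{sec:series} we determine the regularity of any series whose terms obey these estimates. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{The Jessen function as a Fourier series}\label{sec:jessen}
We write $s=\sigma+it$. The \emph{Jessen function} of $f$ is
\[\mathscr{J}_f(\sigma)=\lim_{T\to\infty}\frac1T\int_1^T\log|f(\sigma+it)|\,dt.\]
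Jessen \cite{Jessen} proved that it exists for nontrivial analytic almost periodic functions and that it is continuous under uniform convergence. We require the following case of \cite[Theorem~1]{BoJ}.

\begin{theorem}[Borchsenius--Jessen]\label{thm:BJ}
Let $f_N$ be nontrivial analytic functions that are almost periodic in $\mre s>1/2$ and that converge uniformly in some half-plane to a nontrivial function $f$. Suppose that $f$ extends analytically to $\sigma>1/2$, $t>0$, and that there is $\nu>0$ such that
\[\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_1^T\int_{\sigma_1}^{\sigma_2}|f(s)-f_N(s)|^\nu\,d\sigma dt=0\]
whenever $1/2<\sigma_1<\sigma_2$. Then $\mathscr{J}_f$ exists and equals $\lim_{N\to\infty}\mathscr{J}_{f_N}$ on $(1/2,\infty)$. If $\mathscr{J}_f$ is differentiable at $\sigma_1$ and $\sigma_2$, then the zeros of $f$ in $\sigma_1<\mre s<\sigma_2$ have frequency $(\mathscr{J}_f'(\sigma_2)-\mathscr{J}_f'(\sigma_1))/(2\pi)$.
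\end{theorem}

From now on $f$ is admissible, and $f_N$ is obtained by restricting all Euler products to $p\leq N$. For a single Dirichlet $L$-function, the mean convergence with $\nu=2$ is classical (see \cite[Chapter~XI]{Titchmarsh} for $\zeta$). If there are $M$ such factors in total, then H\"older's inequality gives the hypothesis of Theorem~\ref{thm:BJ} with $\nu=2/M$. Far to the right, $f$ has no zeros and $\mathscr{J}_f$ is linear. Hence there is a constant $C_f$ such that
\begin{equation}\label{eq:DJ}
\mathscr{D}_f(\sigma)=C_f-\frac{\mathscr{J}_f'(\sigma)}{2\pi}
\end{equation}
at every point where $\mathscr{J}_f$ is differentiable.

Let $\chi=(\chi(p))_p$ range over the infinite-dimensional torus $\mathbb{T}^\infty$, and let $\mathbb{E}$ denote integration against the Haar measure. The series
\[Z_\sigma(\chi)=\sum_pm_p\,g\big(\chi(p)p^{-\sigma}\big)\]
converges almost everywhere and in $L^2$ for $\sigma>1/2$. For complex $u$ and $v$, set
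\[\Psi_p(s;u,v)=\int_0^{2\pi}\exp\Big(m_p\frac{iu+v}{2}g(p^{-s}e^{i\theta})+m_p\frac{iu-v}{2}g(p^{-s}e^{-i\theta})\Big)\,\frac{d\theta}{2\pi}.\]
The exponent has mean zero. With $\ell=(|u|+|v|)p^{-\sigma}$, we therefore have
\begin{equation}\label{eq:trivial}
|\Psi_p|\leq e^{C\ell},\qquad\text{and}\qquad\Psi_p=1+O(\ell^2)\quad\text{if }\ell\leq1.
\end{equation}
Thus $\Psi=\prod_p\Psi_p$ is analytic for $\mre s>1/2$ and $(u,v)$ in $\mathbb{C}^2$. For real arguments it is the characteristic function
\[\Psi(\sigma;u,v)=\mathbb{E}\exp(iu\mre Z_\sigma+iv\mim Z_\sigma).\]

\begin{lemma}\label{lem:fourier}
If $\sigma>1/2$, then
\[\mathscr{J}_f(\sigma)=\frac{\log|a|}{2}+\frac{c_0(\sigma)}{2\pi}-\frac1\pi\sum_{n=1}^\infty\cos(n\arg a)\,c_n(\sigma),\]
where the coefficients are the real numbers
\begin{align*}
c_0(\sigma)&=\int_0^\infty\frac{2-\Psi(\sigma;u,0)|a|^{-iu}-\Psi(\sigma;-u,0)|a|^{iu}}{u^2}\,du,\\
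c_n(\sigma)&=\int_{-\infty}^\infty\frac{\Psi(\sigma;u,n)|a|^{-iu}}{u^2+n^2}\,du,\qquad n\geq1.
\end{align*}
\end{lemma}

\begin{proof}
We first consider $f_N$. By Jessen's continuity theorem, all vertical limit functions of $f_N$ have the same Jessen function (see \cite[Section~5]{BKP}). The ergodic theorem for the Kronecker flow then identifies $\mathscr{J}_{f_N}(\sigma)$ with the corresponding integral over $\mathbb{T}^\infty$. The logarithm of the modulus of each Euler factor of $L_2$ has mean zero, and the numbers $\epsilon_p$ disappear by rotation invariance. We obtain
\[\mathscr{J}_{f_N}(\sigma)=\mathbb{E}\log|e^Z-a|,\]
where $Z=x+iy$ is the part of $Z_\sigma$ with $p\leq N$.

By \cite[Theorem~13]{JW}, we have $\Psi_p(\sigma;u,v)=O_p((1+|u|+|v|)^{-1/2})$ for real $u,v$ when $p$ is large and $m_p\neq0$. Using five such primes, we see that $Z$ has a bounded density of compact support when $N$ is large. The expansion
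\[\log|e^Z-a|=\frac{x+\log|a|}{2}+\frac{|x'|}{2}-\sum_{n=1}^\infty\frac{e^{-n|x'|}}{n}\cos n(y-\arg a),\]
where $x'=x-\log|a|$, converges locally in $L^2$. It may therefore be integrated termwise. Now use the identities
\[|x'|=\frac1\pi\int_0^\infty\frac{2-2\cos ux'}{u^2}\,du,\qquad\frac{e^{-n|x'|}}{n}=\frac1\pi\int_{-\infty}^\infty\frac{e^{iux'}}{u^2+n^2}\,du.\]
Since $\mathbb{E}x=0$ and since $\overline{Z}$ has the same distribution as $Z$, this gives the stated formula for $f_N$, with real coefficients. Finally, let $N\to\infty$ and use Theorem~\ref{thm:BJ}. Dominated convergence applies because of the five primes above and, near $u=0$ in $c_0$, because $\mathbb{E}x^2$ is bounded in $N$.
\end{proof}

\section{The characteristic function off the real line}\label{sec:char}
We fix a compact interval $I$ in $(1/2,1)$ and a number $\delta>0$ such that $1/\sigma>1+6\delta$ on $I$. All estimates below are uniform for $\sigma$ in $I$. Constants may depend on $f$ and $I$.

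Let $J_0$ be the Bessel function, and put $I_0(z)=J_0(iz)$ and $b=g'(0)$. Suppose that $\rho^2=u^2+v^2$ and that $\ell=(|u|+|v|)p^{-\sigma}$ stays bounded. Replacing $g$ by its linear term, we find that
\begin{equation}\label{eq:bessel}
\Psi_p(s;u,v)=J_0(bm_p\rho p^{-s})+O(p^{-\sigma}).
\end{equation}
Recall that $J_0(z)=\prod_k(1-z^2/j_k^2)$ with $j_k$ real. In particular, $|J_0(xe^{-i\vartheta})|$ increases with $\vartheta$ on $[0,\pi/2]$ for each $x>0$. We also have
\begin{equation}\label{eq:scaling}
\int_0^\infty\log|J_0(wy^{-\sigma})|\,dy=\mre\big((iw)^{1/\sigma}\big)\int_0^\infty\log I_0(y^{-\sigma})\,dy
\end{equation}
for $\mim w<0$. Indeed, the integral of $\log I_0(iwy^{-\sigma})$ converges because $1/2<\sigma<1$. It is analytic in $w$, and it can be computed by a substitution when $iw>0$. We let $K(\sigma)>0$ be the integral on the right-hand side of \eqref{eq:scaling}, multiplied by the average of $(bm_p)^{1/\sigma}$ over the reduced residue classes modulo $q$.

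\begin{lemma}\label{lem:upper}
For every $\varepsilon>0$ there are $t_0>0$ and $x_0$ with the following property. Suppose that $|t|\leq t_0$, that $\rho=x^se^{-i\vartheta}$ with $x\geq x_0$ and $0\leq\vartheta\leq\pi/2$, and that $u^2+v^2=\rho^2$ with $|u|+|v|\leq3|\rho|$. Then
\[\log|\Psi(s;u,v)|\leq K(\sigma)\Big(\cos\frac{\pi/2-\vartheta}{\sigma}+\varepsilon\Big)\frac{x}{\log x}.\]
\end{lemma}

\begin{proof}
Set $\vartheta'=\max(\vartheta,\varepsilon/8)$ and let $\eta>0$ be small. By \eqref{eq:trivial} and Chebyshev's estimate, the primes outside $[\eta x,x/\eta]$ contribute at most
\[C\big(\eta^{1-\sigma}+\eta^{2\sigma-1}\big)\frac{x}{\log x}\]
to $\log|\Psi|$. For the remaining primes, we have
\[\rho p^{-s}=e^{-i\vartheta}(p/x)^{-\sigma}\big(1+O_\eta(t_0)\big).\]
By \eqref{eq:bessel} and the monotonicity of $|J_0|$ noted above,
\[\log|\Psi_p|\leq\log\big|J_0\big(bm_pe^{-i\vartheta'}(p/x)^{-\sigma}\big)\big|+O_{\eta,\varepsilon}(t_0+x^{-\sigma}).\]
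Here we used that the last value of $J_0$ is bounded away from zero. We sum over $p$ by the prime number theorem for arithmetic progressions and apply \eqref{eq:scaling}. The claim follows if we choose first $\eta$, and then $t_0$ and $x_0$.
\end{proof}

Since $\cos(\pi/(2\sigma))<0$, the case $\vartheta=0$ provides a number $t_0>0$, fixed from now on, such that
\begin{equation}\label{eq:spiral}
|\Psi(s;u,v)|\leq C\exp\Big(-\frac{cx}{\log 2x}\Big)
\end{equation}
whenever $|t|\leq t_0$, $x\geq1$, $u^2+v^2=x^{2s}$, and $|u|+|v|\leq3x^\sigma$. This bound absorbs any factor of size $\exp(O(x^\sigma))$.

Lower bounds require information about the zeros of the local factors. For $v\neq0$, we have $\Psi_p(s;u,v)=F(m_pvp^{-s},p^{-s},u/v)$, where
\[F(z,r,\mu)=\int_0^{2\pi}e^{izY(\theta)}\,\frac{d\theta}{2\pi},\qquad Y(\theta)=\frac{(\mu-i)g(re^{i\theta})+(\mu+i)g(re^{-i\theta})}{2r}.\]
The function $Y$ is analytic also at $r=0$, and $F(z,0,\mu)=J_0(bz\sqrt{1+\mu^2})$. Set $H(r)=\arcsin r$ for the first choice of $g$ and $H(r)=2\arctan r$ for the second. The change of variables in the next proof is of the type introduced by Chester, Friedman, and Ursell \cite{CFU}.

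\begin{lemma}\label{lem:local}
\mbox{}
\begin{enumerate}
\item[(a)] There are a constant $C_0$, a complex neighborhood $\mathscr{N}$ of $[0,3/4]\times\{0\}$, and an analytic function $h$ on $\mathscr{N}$ with $rh(r,0)=H(r)$, such that $F(z,r,\mu)\neq0$ and $\log|F(z,r,\mu)|=O(|z|)$ whenever $(r,\mu)$ is in $\mathscr{N}$ and $|\mim(zh(r,\mu))|\geq C_0$.
\item[(b)] For every $\gamma>0$ there is $\varepsilon_1>0$ such that $F(z,r,\mu)\neq0$ and
\[\log|F(z,r,\mu)|=O_\gamma\big(\min(|z|,|z|^2)\big)\]
whenever $|r|,|\mu|\leq\varepsilon_1$ and either $|z|\leq\varepsilon_1$ or $|\mim z|\geq\gamma|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu=0$ and $0<r\leq3/4$, then $rY(\theta)=\mim g(re^{i\theta})$. The M\"obius map $e^g$ sends the circle $|w|=r$ to a circle in the right half-plane, which has two tangents through the origin. Consequently, $Y$ has exactly two critical points on $\mathbb{R}/2\pi\mathbb{Z}$. They are nondegenerate, and the critical values are $\pm H(r)/r$. The same is true for $r=0$, where $Y(\theta)=b\sin\theta$.

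For nearby complex parameters the two critical points move analytically. Write the critical values as $h_0\pm h$, and put $U=(Y-h_0)/h$. In a fixed strip about the real axis, $1-U^2$ has two double zeros per period and no other zeros. It therefore has a periodic analytic square root. The equation $e^{i\omega}=U+i\sqrt{1-U^2}$ defines an analytic diffeomorphism $\theta\mapsto\omega$ of the circle for the real parameters above, and hence a conformal map near the circle for nearby parameters. By Cauchy's theorem,
\[F(z,r,\mu)=e^{izh_0}\int_0^{2\pi}e^{izh\cos\omega}B(\omega)\,\frac{d\omega}{2\pi},\]
where $B$ is periodic and analytic, and $|B|$ is bounded above and below in a fixed strip, provided that $\mathscr{N}$ is small.

As $\mim(zh)\to-\infty$, the stationary point $\omega=0$ dominates the stationary point $\omega=\pi$, and the last integral equals
\[\frac{e^{izh}}{\sqrt{2\pi izh}}\big(B(0)+o(1)\big)\]
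uniformly in $\mre(zh)$. As $\mim(zh)\to+\infty$, the two points exchange roles. This proves (a).

In (b), the case of large $|z|$ follows from (a), because $h=b+O(\varepsilon_1)$. For small $|z|$ we have $F=1+O(|z|^2)$. The remaining values of $z$ form a compact set on which $F(z,0,0)=J_0(bz)$ does not vanish, and we conclude by continuity.
\end{proof}

For $n\geq2$, we introduce the following functions of $s$:
\begin{equation}\label{eq:notation}
P=n^{1/\sigma},\qquad\Phi_n=\frac{K(\sigma)P}{\log P},\qquad\varphi_n=t\log P,\qquad\Theta_n=\frac{\pi/2-\varphi_n}{\sigma}.
\end{equation}
Note that $P^s=ne^{i\varphi_n}$ and that $n^{1+5\delta}\leq\Phi_n=o(n^2)$ for large $n$. We factor $\Psi=\Psi^\flat\Psi^\sharp$, where $\Psi^\flat$ is the product over $p\leq n^\delta$.

\begin{lemma}\label{lem:asymp}
For every $\gamma>0$ there is $\varepsilon>0$ such that the following statements hold uniformly for $\gamma\leq\varphi_n\leq\pi/2$ as $n\to\infty$.
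\begin{enumerate}
\item[(a)] If $|u|,|v-n|\leq\varepsilon n$, then $\Psi^\sharp(s;u,v)\neq0$ and
\[\frac{\log|\Psi^\sharp(s;u,v)|}{\Phi_n}=\mre\bigg(e^{i\Theta_n}\Big(\frac{u^2+v^2}{n^2}\Big)^{1/(2\sigma)}\bigg)+o(1).\]
Moreover, $\partial_u\log\Psi^\sharp(s;0,v)=O(1)$.
\item[(b)] If $|u|,|v-n|\leq2n^{1-\delta}$, then $\Psi^\flat(s;u,v)\neq0$ and $\log|\Psi^\flat(s;u,v)|=O(n^{1+\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may disregard the primes with $m_p=0$. Put $r=p^{-s}$, $z=m_pvr$, and $\mu=u/v$. If $n^\delta<p\leq P^{3/2}$, then $\gamma\delta/2\leq t\log p\leq3\pi/4$, while $z=O(n^{-1/2})$ for larger $p$. Lemma~\ref{lem:local}~(b) therefore applies to every factor of $\Psi^\sharp$ if $\varepsilon$ is small. It shows that $\Psi^\sharp\neq0$, and that the primes outside $[\eta P,P/\eta]$ contribute $O((\eta^{1-\sigma}+\eta^{2\sigma-1})\Phi_n)$ to $\log|\Psi^\sharp|$.

For the other primes, we use \eqref{eq:bessel} with $\rho=\sqrt{u^2+v^2}$ and
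\[\rho p^{-s}=w(p/P)^{-\sigma}(1+o(1)),\qquad w=\frac{\rho}{n}e^{-i\varphi_n}.\]
Since $w$ stays in a compact subset of the lower half-plane, the asymptotic formula follows from the prime number theorem for arithmetic progressions and \eqref{eq:scaling}.

To estimate the derivative, we keep $z$ fixed and regard $r$ as a free variable. By Lemma~\ref{lem:local}~(b), the analytic function $r\mapsto\partial_\mu\log F(z,r,0)$ is $O(|z|)$ for $|r|<\varepsilon_1$. It vanishes at $r=0$, because $F(z,0,\mu)$ is even in $\mu$. Schwarz's lemma gives
\[\partial_u\log\Psi_p(s;0,v)=O(|zr/v|)=O(p^{-2\sigma}),\]
and this is summable over $p$.

In (b), the pair $(r,\mu)$ lies in $\mathscr{N}$ for large $n$, and
\[zh(r,\mu)=m_pnH(r)+O(n^{1-\delta}|r|).\]
Since $H'>0$ on $[0,3/4]$, we have $|\mim H(r)|\geq c|\mim r|\geq c'|r|/\log n$. It follows that $|\mim(zh)|\geq c''n^{1-\delta}/\log n$. By Lemma~\ref{lem:local}~(a), each of the at most $n^\delta$ factors is nonzero and satisfies $\log|\Psi_p|=O(n)$.
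\end{proof}

\section{The Fourier coefficients off the real line}\label{sec:coeff}
For nonreal $s$, we replace the real path of integration in Lemma~\ref{lem:fourier} by a logarithmic spiral. Let $\mathscr{R}$ be the open rectangle in which $\sigma$ is interior to $I$ and $|t|<t_0$.

\begin{lemma}\label{lem:cont}
For every $n\geq0$, the function $c_n$ extends analytically to $\mathscr{R}$.
\end{lemma}

\begin{proof}
Let $n\geq1$. For $|\rho|>n$, set $u=\rho\sqrt{1-n^2/\rho^2}$ and
\[Q(s,\rho)=\frac{\Psi(s;u,n)|a|^{-iu}+\Psi(s;-u,n)|a|^{iu}}{\rho u}.\]
Then $c_n(\sigma)=\int_n^\infty Q(\sigma,\rho)\,d\rho$. Fix $X>n^2$. For real $s$, two substitutions give
\begin{multline}\label{eq:cont}
c_n(s)=\int_n^{\sqrt X}Q(s,\rho)\,d\rho+\int_{1/2}^sQ(s,X^\omega)X^\omega\log X\,d\omega\\
+\int_X^\infty Q(s,x^s)\,sx^{s-1}\,dx.
\end{multline}
Each term is analytic in $\mathscr{R}$, the last one by \eqref{eq:spiral}. The same argument applies to $c_0$, with $Q$ equal to its integrand and $\rho=u$.
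\end{proof}

\begin{theorem}\label{thm:coeff}
The following estimates hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $0\leq\varphi_n\leq\pi/2$, we have $\log|c_n(s)|\leq(\cos\Theta_n+o(1))\Phi_n$.
\item[(b)] Uniformly for $\varphi_n$ in a compact subset of $(0,\pi/2)$, we have $c_n(s)\neq0$,
\[\log|c_n(s)|=(\cos\Theta_n+o(1))\Phi_n,\quad\text{and}\quad\log\bigg|\frac{c_{n+1}(s)}{c_n(s)}\bigg|=(\cos\Theta_n+o(1))\frac{\Phi_n}{\sigma n}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Cauchy's theorem, the path in \eqref{eq:cont} can be deformed into the arc $\rho=ne^{i\omega}$, $0\leq\omega\leq\varphi_n$, followed by the spiral $\rho=x^s$, $x\geq P$. On this path $|u|+n\leq3|\rho|$, and the factors $|a|^{\pm iu}=\exp(O(|\rho|))$ are negligible. On the arc, Lemma~\ref{lem:upper} with $x=P$ and $\vartheta=\varphi_n-\omega$ gives
\begin{equation}\label{eq:arc}
\log|\Psi(s;\pm u,n)|\leq\big(\cos(\Theta_n+\omega/\sigma)+o(1)\big)\Phi_n.
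\end{equation}
The cosine decreases along the arc, since $0\leq\Theta_n\leq\Theta_n+\omega/\sigma\leq\pi/(2\sigma)<\pi$. By the same lemma with $\vartheta=0$, the spiral contributes at most
\begin{equation}\label{eq:tail}
\exp\Big(\Big(\cos\frac{\pi}{2\sigma}+o(1)\Big)\Phi_n\Big).
\end{equation}
This proves (a).

For (b), we drop the index on $\Phi_n$ and $\Theta_n$, and note that $\sin\Theta$ is bounded below by a positive constant. By Lemma~\ref{lem:asymp}, we can choose analytic branches
\[W^\sharp=\log\Psi^\sharp,\qquad W^\flat=\log\Psi^\flat-iu\log|a|,\qquad W=W^\sharp+W^\flat\]
on the respective bidiscs. A bound for the real part of an analytic function controls its derivatives on smaller discs. Hence the asymptotic formula in Lemma~\ref{lem:asymp}~(a) may be differentiated. Likewise, for $|u|\leq n^{1-\delta}$ and $n\leq v\leq n+1$, the first derivatives of $W^\flat$ are $O(n^{2\delta})$ and its second derivatives are $O(n^{3\delta-1})$. Since $\Phi\geq n^{1+5\delta}$, we obtain in this range
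\begin{equation}\label{eq:derivs}
\partial_u^2W=\frac{\Phi}{\sigma n^2}\big(e^{i\Theta}+o(1)\big),\qquad\partial_vW=\frac{\Phi}{\sigma n}\big(e^{i\Theta}+o(1)\big),
\end{equation}
as well as $\partial_uW(0,v)=O(n^{2\delta})$. By Rouch\'e's theorem, $\partial_uW(\cdot,v)$ has exactly one zero $u_v$ in this disc, and $u_v=O(n^{1-3\delta})$. The critical value $V(v)=W(u_v,v)$ satisfies
\begin{equation}\label{eq:value}
\mre V(v)=\mre W^\sharp(0,v)+O(n^{1+\delta})=(\cos\Theta+o(1))\Phi.
\end{equation}

Let $v$ be $n$ or $n+1$. In the variable $u$, the coefficient $c_v(s)$ is the integral of $\Psi(s;u,v)|a|^{-iu}/(u^2+v^2)$ along a path through the origin. Near the origin this path is given by
\[u^2=v^2(e^{2i\omega}-1)=2iv^2e^{i\omega}\sin\omega,\]
so that $\mre(e^{i\Theta}u^2)=-|u|^2\sin(\Theta+\omega)$. Let $\varepsilon'>0$ be a small constant. We split the path into three parts.

On the part of the arc where $n^{1-\delta}\leq|u|\leq\varepsilon'n$, Taylor's formula and Lemma~\ref{lem:asymp}~(a) give
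\[\mre W^\sharp(u,v)\leq\mre W^\sharp(0,v)-c\Phi|u|^2/n^2\leq\mre W^\sharp(0,v)-cn^{1+3\delta}.\]
The other factors are at most $\exp(Cn^{1+\delta})$ by \eqref{eq:trivial}. In view of \eqref{eq:value}, this part contributes $O(|e^{V(v)}|e^{-n})$. The part beyond $|u|=\varepsilon'n$ satisfies the same bound, by \eqref{eq:arc}, \eqref{eq:tail}, and \eqref{eq:value}.

We replace the central part, where $|u|\leq n^{1-\delta}$, by the two segments that join its endpoints to $u_v$. Their directions are $\pm e^{i\pi/4}+o(1)$. By \eqref{eq:derivs}, we have on these segments
\[W(u,v)=V(v)+\frac{\Phi}{2\sigma n^2}\big(e^{i\Theta}+o(1)\big)(u-u_v)^2,\]
and the last term has real part at most $-c\Phi|u-u_v|^2/n^2$. We rescale $u-u_v$ by $n/\sqrt{\Phi}$ and use dominated convergence to evaluate the resulting Gaussian integral. Altogether,
\[|c_v(s)|=(1+o(1))\frac{|e^{V(v)}|}{n}\sqrt{\frac{2\pi\sigma}{\Phi}}.\]
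The first two assertions of (b) now follow from \eqref{eq:value}. The third follows from \eqref{eq:derivs}, because $V'(v)=\partial_vW(u_v,v)$.
\end{proof}

\section{The growth of the derivatives}\label{sec:series}
The next result uses nothing about the coefficients beyond Theorem~\ref{thm:coeff}. Its proof relies on almost analytic extensions, for which we refer to Dyn'kin \cite{Dynkin}.

\begin{theorem}\label{thm:series}
Let $(c_n)_{n\geq0}$ be analytic functions in $\mathscr{R}$ that are real on the real axis and satisfy assertions {\normalfont(a)} and {\normalfont(b)} of Theorem~\ref{thm:coeff}. Let $(\lambda_n)_{n\geq0}$ be a bounded sequence that does not tend to zero. Then $S=\sum_n\lambda_nc_n$ is infinitely differentiable in the interior of $I$, and
\[\Lambda(S;\alpha,\beta)=\frac{2}{\pi(1-\beta)}\]
for all $\alpha<\beta$ in the interior of $I$.
\end{theorem}

\begin{proof}
We begin with the upper bound. Fix $0<\kappa<1$. For $\sigma$ in $[\alpha,\beta]$, set
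\[r_n=\frac{\kappa\pi\sigma(1-\sigma)}{2\log n}.\]
For large $n$, we have $\pi/2+c\leq\Theta_n<\pi$ on the upper half of the disc with center $\sigma$ and radius $r_n$. By (a), reflection, and Cauchy's estimate,
\[\frac{|c_n^{(k)}(\sigma)|}{k!}\leq r_n^{-k}\exp\Big(-\frac{cn^{1/\sigma}}{\log n}\Big)\]
for $n\geq n_0$. Hence $S$ is smooth. If $n\leq k^{\sigma/\kappa}$, then $1/r_n\leq2\log k/(\kappa^2\pi(1-\sigma))$. If $n>k^{\sigma/\kappa}$, then $r_n^{-k}\leq\exp(Cn^{\kappa/\sigma}\log\log n)$, so these terms have a bounded sum. The terms with $n<n_0$ contribute $O(C^k)$. It follows that
\[\Lambda(S;\alpha,\beta)\leq\frac{2}{\kappa^2\pi(1-\beta)},\]
and we let $\kappa\to1$.

Suppose now that the inequality is strict. Then there are $A>0$ and $\sigma_0$ in $(\alpha,\beta)$ such that $A\pi(1-\sigma_0)<2$ and
\begin{equation}\label{eq:assume}
|S^{(j)}(\sigma)|\leq Cj!\,\big(A\log(j+2)\big)^j
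\end{equation}
for all $j\geq0$ and all $\sigma$ in $[\alpha,\beta]$. We will deduce that $\lambda_n\to0$. Choose $0<\eta<1/2$ so small that
\begin{equation}\label{eq:eta}
(1+2\eta)(1+\eta)A\pi(1-\sigma_0)<2(1-\eta).
\end{equation}

It is convenient to use the variable $w=x+iy$ defined by $s=1/(1+e^{-w})$. Let $x_0$ correspond to $\sigma_0$. Since $t=\sigma(1-\sigma)y+O(y^2)$, we have
\begin{equation}\label{eq:theta}
\Theta_j=\frac\pi2+\frac{1-\sigma}{\sigma}\Big(\frac\pi2-y\log j\Big)+O(y^2\log j).
\end{equation}
Thus $\cos\Theta_n$ changes sign near the height $y_n=\pi/(2\log n)$, where $\varphi_n$ is close to $\pi(1-\sigma)/2$. Let $D_n$ be the rectangle given by $|x-x_0|\leq2d$ and $0\leq y\leq(1+\eta)y_n$. We fix $d>0$ so small that
\begin{equation}\label{eq:Dn}
\alpha<\sigma<\beta,\qquad\frac1\sigma<\frac{1+\eta/2}{\sigma_0},\qquad0\leq t\leq(1+2\eta)\sigma_0(1-\sigma_0)y_n
\end{equation}
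on $D_n$ for all large $n$.

\emph{An analytic approximation.} Put $k=\lceil n^{(1+\eta)/\sigma_0}\rceil$ and consider
\[\widetilde S(\sigma+it)=\sum_{j=0}^k\frac{S^{(j)}(\sigma)}{j!}(it)^j,\qquad\alpha\leq\sigma\leq\beta,\quad|t|\leq\frac{1-\eta}{A\log(k+3)}.\]
By \eqref{eq:assume}, the function $\widetilde S$ is bounded independently of $n$, and
\[\overline\partial\widetilde S=\frac{S^{(k+1)}(\sigma)(it)^k}{2\,k!}=O(e^{-ck}).\]
Subtracting the Cauchy transform of $\overline\partial\widetilde S$ over this rectangle, we obtain an analytic function $G$ such that $G=O(1)$, and $G=S+O(e^{-ck})$ on the real axis. By \eqref{eq:eta} and \eqref{eq:Dn}, the domain of $G$ contains the image of $D_n$. Define
\[R_m=G-\sum_{j<m}\lambda_jc_j.\]
Fix $0<\varepsilon<\min(\eta,d/6)$. We will compare $R_n/c_n$ on the horizontal sides of
\[E_n=\{x+iy\,:\,|x-x_0|\leq d,\ |y-y_n|\leq\varepsilon y_n\}.\]
By (a) and (b), this quotient is analytic on $E_n$ and bounded by $\exp(n^2)$ for large $n$. From here on, constants may depend on $\varepsilon$.

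\emph{The lower side.} Put $N=\lceil n\log n\rceil$. By \eqref{eq:theta} and (a), we have $R_N=O(1)$ on the part of $D_n$ where $y\leq(1-\varepsilon/2)y_n$. On the real axis, (a) and \eqref{eq:Dn} give
\[|R_N|\leq Ce^{-ck}+\sum_{j\geq N}|\lambda_jc_j|\leq\exp(-c'\Phi_N).\]
We apply the two-constants theorem in rectangles of width $y_n$ and height $(1-\varepsilon/2)y_n$ with base on the real axis. On such a rectangle $\Phi_N$ varies by a bounded factor. We find that $|R_N|\leq\exp(-c''\Phi_N)$ on the lower side of $E_n$. Since $\Phi_N/\Phi_n\to\infty$, it follows from (b) that $R_N=o(|c_n|)$ there.

For $n\leq j\leq N$, formula \eqref{eq:theta} gives $\cos\Theta_j\leq-c$ on this side. Since $\Phi_j/j\to\infty$, assertion (b) shows that $c_{j+1}/c_j\to0$ uniformly in this range. Consequently,
\begin{equation}\label{eq:lower}
\frac{R_n}{c_n}=\frac{R_N}{c_n}+\sum_{n\leq j<N}\lambda_j\frac{c_j}{c_n}=\lambda_n+o(1).
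\end{equation}

\emph{The upper side.} Here $\cos\Theta_j\geq c$ for $n/\log n\leq j\leq n$. By (b), we have $|c_n|\geq\exp(c\Phi_n/2)$, and $c_j/c_{j+1}\to0$ uniformly in this range. For $j<n/\log n$, assertion (a) gives $|c_j|\leq\exp(o(\Phi_n))$. As $G$ is bounded, we conclude that
\begin{equation}\label{eq:upperside}
\frac{R_n}{c_n}=\frac{G}{c_n}-\sum_{j<n}\lambda_j\frac{c_j}{c_n}=o(1).
\end{equation}

\emph{Conclusion.} In the variable $\xi=(w-x_0-iy_n)\log n/(2\varepsilon)$, the horizontal sides of $E_n$ lie on the lines $\mim\xi=\pm\pi/4$, and $|\mre\xi|\geq3\log n$ on the vertical sides. By Cauchy's theorem,
\[\oint_{\partial E_n}\frac{R_n}{c_n}\,e^{-\cosh\xi}\,d\xi=0.\]
We have $|e^{-\cosh\xi}|\leq\exp(-\cosh(\mre\xi)/\sqrt2)$ on $E_n$. The vertical sides therefore contribute $O(\exp(n^2-n^3/3))$. By \eqref{eq:lower} and \eqref{eq:upperside}, what remains is
\[\lambda_n\int_{-\infty}^\infty e^{-\cosh\xi}\,d\xi=o(1).\]
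Thus $\lambda_n\to0$, contrary to the hypothesis.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}, Corollary~\ref{cor:qa}, and Theorem~\ref{thm:general}]
Let $f$ be admissible. This includes $f=\zeta-a$. Choose $I$ so that its interior contains $[\alpha,\beta]$. The sequence $\cos(n\arg a)$ does not tend to zero, because $\cos2\theta=2\cos^2\theta-1$. By Lemma~\ref{lem:fourier}, Lemma~\ref{lem:cont}, and Theorem~\ref{thm:coeff}, we may apply Theorem~\ref{thm:series} to $\mathscr{J}_f-\frac12\log|a|$. Hence $\mathscr{J}_f$ is smooth on $(1/2,1)$ and
\[\Lambda(\mathscr{J}_f;\alpha,\beta)=\frac{2}{\pi(1-\beta)}.\]
Taking one derivative does not change $\Lambda$. The existence of $\mathscr{D}_f$ and formula \eqref{eq:main} now follow from \eqref{eq:DJ}.

Since $\Lambda(\mathscr{D}_f;\alpha,\beta)$ is finite, $\mathscr{D}_f$ belongs to the Denjoy class on $[\alpha,\beta]$. This class is quasi-analytic by the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{Hormander}. Since $\Lambda$ is positive on every interval, $\mathscr{D}_f$ is nowhere real analytic. For the same reason, each of the relatively closed sets
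\[\big\{1/2<\sigma<1\,:\,|\mathscr{D}_f^{(k)}(\sigma)|\leq m^{k+1}k!\text{ for all }k\geq0\big\},\qquad m=1,2,3,\ldots,\]
has empty interior. Their union is the set of points at which the Taylor series has positive radius of convergence, so this set is meager.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We take $m_p=1$ and $g(w)=-\log(1-w)$. Borchsenius and Jessen \cite[Chapter~II]{BoJ} proved that the frequency in question equals $(\mathscr{J}'(\sigma_2)-\mathscr{J}'(\sigma_1))/(2\pi)$, where $\mathscr{J}(\sigma)=\mathbb{E}\log|Z_\sigma-z|$. Differentiation in $r$ shows that there is a constant $C$ such that
\[\log r=C+\int_0^1\frac{1-J_0(\rho r)}{\rho}\,d\rho-\int_1^\infty\frac{J_0(\rho r)}{\rho}\,d\rho\]
for $r>0$. Moreover, $\mathbb{E}J_0(\rho|Z_\sigma-z|)=\Omega(\sigma,\rho)$, where
\[\Omega(s,\rho)=\int_0^{2\pi}\Psi(s;\rho\cos\theta,\rho\sin\theta)\exp\big(-i\rho\mre(ze^{-i\theta})\big)\,\frac{d\theta}{2\pi}.\]
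Fubini's theorem applies, since $Z_\sigma$ has a bounded density and finite variance. After substituting $\rho=x^\sigma$ in the second integral, we see that $\mathscr{J}$ is the restriction to the real axis of
\[C+\int_0^1\frac{1-\Omega(s,\rho)}{\rho}\,d\rho-s\int_1^\infty\Omega(s,x^s)\,\frac{dx}{x}.\]
This function is analytic in $\mathscr{R}$ by \eqref{eq:spiral}, and $I$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
We keep the same $m_p$ and $g$. By \cite{BJ,JW}, the limiting distribution of $\arg\zeta(\sigma+it)$ is that of $\mim Z_\sigma$, which is symmetric and has a density. Fourier inversion gives, as in \cite{ABL},
\begin{align*}
d(\sigma)&=1-\frac2\pi\int_0^\infty\Psi(\sigma;0,v)\frac{\sin(\pi v/2)}{v}\,dv,\\
d_-(\sigma)&=\frac12-\frac2\pi\sum_{n=1}^\infty\sin(\pi n/2)\frac{\Psi(\sigma;0,n)}{n}.
\end{align*}
In the integral we substitute $v=x^\sigma$ for $v\geq1$. By \eqref{eq:spiral}, the result extends analytically to $\mathscr{R}$.

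For the series, consider the functions $\Psi(s;0,n)/n$ in place of $c_n(s)$. They satisfy assertion (a) of Theorem~\ref{thm:coeff} by Lemma~\ref{lem:upper}, since $n=P^se^{-i\varphi_n}$. They satisfy assertion (b) by Lemma~\ref{lem:asymp} and the second formula in \eqref{eq:derivs} at $u=0$. Theorem~\ref{thm:series} with $\lambda_n=\sin(\pi n/2)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} J. Arias de Reyna, R. P. Brent, and J. van de Lune, \emph{On the sign of the real part of the Riemann zeta-function}, Number Theory and Related Fields, Springer, 2013, 75--97. arXiv:1205.4423.

\bibitem{BJ} H. Bohr and B. Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{54} (1930), 1--35, and \textbf{58} (1932), 1--55.

\bibitem{BoJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. \textbf{80} (1948), 97--166.

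\bibitem{BKP} O. F. Brevig, A. Kouroupis, and K.-M. Perfekt, \emph{Almost periodicity and boundary values of Dirichlet series}, arXiv preprint, 2024.

\bibitem{CFU} C. Chester, B. Friedman, and F. Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 599--611.

\bibitem{Dynkin} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, second ed., Springer, 1990.

\bibitem{Ihara} Y. Ihara, \emph{On certain arithmetic functions $\tilde M(s;z_1,z_2)$ associated with global fields: analytic properties}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 257--305.

\bibitem{Jessen} B. Jessen, \emph{\"Uber die Nullstellen einer analytischen fastperiodischen Funktion. Eine Verallgemeinerung der Jensenschen Formel}, Math. Ann. \textbf{108} (1933), 485--516.

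\bibitem{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem{Lamzouri} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. (2011), no.~23, 5449--5503.

\bibitem{LLR} Y. Lamzouri, S. Lester, and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. \textbf{139} (2019), 453--494.

\bibitem{Lee} Y. Lee, \emph{On the zeros of Epstein zeta functions}, Forum Math. \textbf{26} (2014), 1807--1836.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
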